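\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\p}{\mathcal{P}}
\newcommand{\q}{\mathcal{Q}}
\newcommand{\SM}{\mathcal{SM}}
\newcommand{\Gr}{\mathit{Ground}}
\newcommand{\At}{\mathit{Atoms}}
\newcommand{\Der}{\mathit{Der}}
\newcommand{\Heads}{\mathit{Heads}}
\newcommand{\Facts}{\mathit{Facts}}
\newcommand{\MS}{\mathtt{MS}(\q,\p)}
\newcommand{\naf}{\mathtt{not}\ }
\newcommand{\der}{\leftarrow}
\newcommand{\pr}[1]{\mathtt{#1}}
\newcommand{\mg}{\mathit{magic}}

\title{Disjunctive ASP with Functions:\\ Decidable Queries beyond Finite Recursion and Stratification}
\author{Claude}
\date{Autonomous unpublished manuscript}

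\begin{document}
\maketitle

\begin{abstract}
Alviano, Faber and Leone proved that brave and cautious reasoning over disjunctive programs with functions are decidable if negation is stratified and finitely many atoms are relevant for the query. We weaken both hypotheses. There may be infinitely many relevant atoms, provided that the graph of their terms has finite treewidth, and no bound on the treewidth has to be known. Stratification may be replaced by \emph{tameness}, an easily checked property of the dependency graph, and more generally by super-coherence. The proof is a magic-set rewriting into \emph{programs of finite width}. We show that these are decidable under unrestricted negation, and that they include both the finitely ground and the guarded programs. Two converses complete the picture. Every dependency graph that is not tame makes brave reasoning $\Sigma^1_1$-hard, even with a single relevant atom. Every term graph of infinite treewidth generated by a Horn program makes reasoning undecidable, even with stratified negation.
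\end{abstract}

\noindent\textbf{Keywords:} answer set programming, decidability, magic sets, treewidth, disjunctive logic programs

\section{Introduction}

In Answer Set Programming (ASP), a problem is described by a logic program whose stable models \cite{GL91} represent its solutions. Function symbols let such programs speak of lists, stacks and unbounded time. They also push reasoning beyond the arithmetical hierarchy, so one looks for large classes of programs and queries that remain decidable.

Our starting point is the theorem of Alviano, Faber and Leone \cite{AFL10} on disjunctive programs with stratified negation. It states that a ground query is decidable if it is \emph{finitely recursive}, that is, if it depends on finitely many ground atoms. The proof uses magic sets to obtain a \emph{finitely ground} program \cite{CCIL08}. In both classes the reasoning ultimately takes place in a finite ground program. Reasoning over infinite ground programs is known to be decidable for certain syntactic fragments, notably $\mathbb{FDNC}$ \cite{ES10} and guarded rules \cite{GHKL21}. These have elementary complexity, and so they cannot capture the finitely recursive queries, which express all computable sets.

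Here we show that both kinds of result follow from one structural condition. With a set of ground atoms we associate a graph on its terms, and we require only that this graph have finite treewidth. The condition allows infinite recursion and infinitely many stable models of the relevant rules, and it does not restrict the shape of rules. The difficulty is that the treewidth is unknown, and that stable model reasoning has no complete proof procedure to run alongside a search for models. We overcome it by showing that one can decide whether a proposed bound is large enough.

Our contributions are as follows.
\begin{itemize}
\item[$\blacktriangleright$] Brave and cautious reasoning are decidable for queries of finite width over super-coherent programs, and in particular over tame programs (Theorem~\ref{thm:main}). Finitely recursive queries have finite width and stratified programs are tame. Neither converse holds.
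\item[$\blacktriangleright$] Reasoning is decidable for programs of finite width, with no restriction on negation or disjunction (Theorem~\ref{thm:programs}). This class contains all safe programs that are finitely ground or guarded (Section~\ref{sec:expr}).
\item[$\blacktriangleright$] The conditions are optimal in the following senses.
\begin{itemize}
\item Tameness is the weakest condition on the dependency graph that makes finitely recursive queries decidable (Theorem~\ref{thm:dichotomy}). In particular, excluding odd cycles is not enough.
\item For programs, finite treewidth cannot be relaxed to admit any further term graph generated by a Horn program (Theorem~\ref{thm:widthopt}).
\end{itemize}
\end{itemize}

\section{Preliminaries}

This section fixes notation, recalls finitely ground programs, and introduces the two hypotheses of our main theorem.

\subsection{ASP Syntax and Semantics}

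Terms are built from variables and functors, constants being functors of arity $0$. A \emph{rule} $r$ is an expression
\[
a_1\vee\dots\vee a_n\der b_1,\dots,b_j,\ \naf c_1,\dots,\naf c_m \qquad (n\ge 1,\ j,m\ge 0)
\]
over atoms. We write $H(r)$, $B^+(r)$ and $B^-(r)$ for the sets of the $a_i$, the $b_i$ and the $c_i$, and $\At(r)$ for their union. The rule is \emph{normal} if $n=1$, \emph{Horn} if also $m=0$, and \emph{safe} if all its variables occur in $B^+(r)$. A \emph{fact} is a ground normal rule with empty body, and we identify it with its atom.

A \emph{program} $\p$ is a finite set of rules, and a \emph{query} $\q$ is a ground atom. Ground terms are formed from the functors of $\p$ and $\q$, with a constant added if there is none. The set of ground instances of the rules of $\p$ is $\Gr(\p)$. By $\Der(\p)$ we denote the least set $A$ of atoms such that $B^+(r)\subseteq A$ implies $H(r)\subseteq A$ for all $r\in\Gr(\p)$. For a Horn program this is the least model.

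Let $\Pi$ be a possibly infinite set of ground rules and $M$ a set of ground atoms. The \emph{reduct} $\Pi^M$ consists of the rules $H(r)\der B^+(r)$ with $r\in\Pi$ and $B^-(r)\cap M=\emptyset$. The set $M$ is a \emph{stable model}, written $M\in\SM(\Pi)$, if it is a minimal model of $\Pi^M$. We put $\SM(\p)=\SM(\Gr(\p))$. A query is entailed \emph{bravely} if it lies in some stable model, and \emph{cautiously} if it lies in all of them. A program is \emph{coherent} if it has a stable model. Adapting \cite{AF11}, we call $\p$ \emph{super-coherent} if $\Gr(\p)\cup F$ is coherent for every finite or infinite set $F$ of facts.

A set $W$ of atoms \emph{splits} $\Pi$ if each rule with a head atom in $W$ has all its atoms in $W$. These rules form the \emph{bottom}, and the others the \emph{top}.

\begin{theorem}[\cite{LT94}]\label{thm:split}
Let $W$ split $\Pi$. Then $M\in\SM(\Pi)$ if and only if $M\cap W$ is a stable model of the bottom, and $M\setminus W$ is a stable model of the top after its body literals over $W$ have been evaluated in $M\cap W$.
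\end{theorem}

\subsection{Finitely Ground Programs}

We recall from \cite{CCIL08,AFL10} what is needed in Section~\ref{sec:expr}. A predicate is \emph{extensional} if it is defined by facts only. The other predicates are grouped into the strongly connected components of the positive dependency relation. A \emph{component ordering} $\gamma=\langle C_1,\dots,C_n\rangle$ is a particular kind of enumeration of these components. We use only that no predicate depends positively on a later component. The $i$-th \emph{module} consists of the rules with a head predicate in $C_i$ and none in an earlier component.

Let $\p^\gamma_0$ be the set of facts for extensional predicates. For $i>0$, let $\p_i^\gamma$ be the least superset of $\p_{i-1}^\gamma$ containing the simplified form of every ground instance $r$ of the $i$-th module with
\[
B^+(r)\subseteq\Heads(\p_i^\gamma),\qquad (H(r)\cup B^-(r))\cap\Facts(\p_{i-1}^\gamma)=\emptyset .
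\]
Here $\Heads$ and $\Facts$ give the head atoms and the facts of a set of rules. Simplification erases the positive body atoms in $\Facts(\p^\gamma_{i-1})$, and the negative literals from earlier components whose atoms are not in $\Heads(\p^\gamma_{i-1})$. The program is \emph{finitely ground} if $\p_n^\gamma$ is finite for each $\gamma$.

\subsection{Queries of Finite Width}

A \emph{tree decomposition} of a graph is a possibly infinite tree whose nodes carry sets of vertices, called bags. Every vertex and every edge must lie in a bag, and the bags containing a given vertex must form a subtree. Each finite clique then lies in a bag. A graph has \emph{treewidth} at most $k$ if it has a decomposition with bags of size at most $k+1$. The treewidth of a relational structure is that of the graph joining any two elements that occur in a common tuple. We rely on two classical results. The first, on monadic second-order logic (MSO), derives from Rabin's tree theorem.

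\begin{theorem}[\cite{Cou89}]\label{thm:courcelle}
Given $k$ and an MSO sentence over a finite relational signature, it is decidable whether the sentence has a countable model of treewidth at most $k$.
\end{theorem}

\begin{theorem}[\cite{Tho89,RS86}]\label{thm:grid}
A countable graph of infinite treewidth has finite subgraphs of unbounded treewidth, and hence has every finite grid as a minor.
\end{theorem}

The set $R$ of atoms \emph{relevant} for $\q$ on $\p$ is the least set that contains $\q$ and splits $\Gr(\p)$. We denote the corresponding bottom by $\p_R$. The query is \emph{finitely recursive} if $R$ is finite \cite{AFL10}.

\begin{definition}[Width]
The \emph{cell} of a ground atom $p(t_1,\dots,t_k)$ is $\{t_1,\dots,t_k\}$, and the cell of a ground term $t=f(t_1,\dots,t_k)$ is $\{t,t_1,\dots,t_k\}$. Let $A$ be a set of ground atoms. Its \emph{term graph} $\Gamma(A)$ has as vertices the terms occurring in $A$, at any depth. Two vertices are adjacent if they lie together in the cell of an atom of $A$ or of a vertex. The \emph{width} of $A$ is the treewidth of $\Gamma(A)$. The width of $\q$ on $\p$ is the width of $R$.
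\end{definition}

\begin{example}\label{ex:run}
Take the query $\pr{red}(0,s(s(0)))$ and the following variation on an example of \cite{AFL10}:
\[
\begin{array}{ll}
r_1: & \pr{less}(X,s(X)).\\
r_2: & \pr{less}(X,Y)\der \pr{less}(s(X),Y).\\
r_3: & \pr{red}(X,Y)\vee\pr{blue}(X,Y)\der\pr{less}(X,Y),\ \naf\pr{stop}(s(X),Y).\\
r_4: & \pr{stop}(X,Y)\der\pr{less}(X,Y),\ \naf\pr{red}(X,Y).
\end{array}
\]
The query is entailed bravely but not cautiously. Write $n$ for $s^n(0)$. All atoms $\pr{less}(n,2)$ are relevant, so the query is not finitely recursive. However, every relevant atom has arguments $(n,2)$ for some $n$, and the path of bags $\{n,n+1,2\}$ shows that the width is at most $2$. In contrast, the term graph of each stable model is an infinite clique.
\end{example}

\subsection{Tame Programs}

A \emph{dependency graph} has finitely many predicate names as nodes, with no arities attached. It has positive arcs, negative arcs and undirected \emph{links}, and loops are allowed. A set of rules \emph{conforms} to it if two conditions hold for each rule. First, there is a positive (negative) arc from each head predicate to each predicate of the positive (negative) body. Second, the predicates of any two distinct head atoms are linked. A \emph{block} is a strongly connected component with respect to the arcs.

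\begin{definition}[Tameness]
A dependency graph is \emph{tame} if each block can be partitioned into two possibly empty \emph{sides} $C_0$ and $C_1$ such that:
\begin{enumerate}
\item an arc inside the block changes side if and only if it is negative;
\item no link has both ends in $C_0$.
\end{enumerate}
A program is tame if it conforms to a tame graph.
\end{definition}

Condition 1 determines the sides up to exchange, so tameness of a graph can be tested in linear time. A program is stratified when no block contains a negative arc, and then it is tame with $C_0=\emptyset$. Normal programs without odd cycles, that is, cycles with an odd number of negative arcs, are also tame. The program of Example~\ref{ex:run} is tame, and is neither stratified nor normal.

\begin{example}\label{ex:bad}
The following program satisfies condition 1 and has no odd cycle:
\[
a\vee b.\qquad c\vee d.\qquad a\der\naf c.\qquad c\der\naf b.\qquad b\der\naf d.\qquad d\der\naf a.
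\]
It is nevertheless incoherent. Call a model $M$ \emph{supported} if each of its atoms is the only true head atom of some ground rule with true body. Stable models are supported, because an unsupported atom could be removed without violating the reduct. Suppose that $M$ is supported. If $a,b\in M$, support requires $c,d\notin M$, which violates $c\vee d$. Symmetrically, $M$ cannot contain both $c$ and $d$. So $M$ contains exactly one atom of each disjunction. The last four rules now give $a\Rightarrow c\Rightarrow b\Rightarrow d\Rightarrow a$, a contradiction.
\end{example}

\section{Magic-Set Techniques}

A magic-set rewriting adds predicates that compute the relevant atoms bottom-up, and uses them to restrict the original rules. We first adapt the rewriting of \cite{AFL10} to arbitrary queries, and then prove that it preserves answers.

\subsection{A Rewriting for Arbitrary Queries}

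Without finite recursion, a relevant head atom need not bind all variables of its rule. We let the unbound variables range over a domain predicate. Since the set of all ground terms may have infinite width, this predicate is populated only on demand.

For an atom $a=p(\bar t)$, let $\mg(a)$ be $\pr{magic\_}p(\bar t)$. The predicates $\pr{magic\_}p$, $\pr{dom}$ and $\pr{open}$ are new.

\begin{definition}[Rewriting]
The program $\MS$ consists of:
\begin{enumerate}
\item the fact $\mg(\q)$;
\item for all $r\in\p$, $h\in H(r)$ and $b\in\At(r)\setminus\{h\}$, the rule
\[
\mg(b)\der\mg(h),\ \pr{dom}(Y_1),\dots,\pr{dom}(Y_l),
\]
where $Y_1,\dots,Y_l$ are the variables of $b$ not in $h$, together with $\pr{open}\der\mg(h)$ if $l>0$;
\item for each functor $f$, of arity $k\geq 0$, the rule
\[
\pr{dom}(f(X_1,\dots,X_k))\der\pr{open},\ \pr{dom}(X_1),\dots,\pr{dom}(X_k);
\]
\item each $r\in\p$, with $\mg(a)$ added to its body for every $a\in\At(r)$.
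\end{enumerate}
The least model of the Horn rules in items 1--3 is denoted by $M^*$.
\end{definition}

The program $\MS$ is safe, whether or not $\p$ is.

\begin{example}
Rule $r_2$ of Example~\ref{ex:run} yields
\[
\begin{array}{l}
\pr{magic\_less}(s(X),Y)\der\pr{magic\_less}(X,Y).\\
\pr{less}(X,Y)\der\pr{magic\_less}(X,Y),\ \pr{magic\_less}(s(X),Y),\ \pr{less}(s(X),Y).
\end{array}
\]
Here $M^*$ is infinite, and the rewritten program is not finitely ground.
\end{example}

\begin{lemma}\label{lem:magic}
We have $\mg(a)\in M^*$ if and only if $a\in R$. Moreover, $\Gamma(M^*)=\Gamma(M^*\cup R)=\Gamma(R)$.
\end{lemma}

\begin{proof}
Every ground substitution for the variables of $h$ and $b$ extends to all variables of $r$. By induction on derivations, $\mg(a)\in M^*$ therefore implies $a\in R$. Conversely, let $r\vartheta$ be a ground instance with $\mg(h\vartheta)\in M^*$ for some $h\in H(r)$, and let $b\in\At(r)$. If $b$ has a variable not in $h$, then $M^*$ contains $\pr{open}$, and hence all $\pr{dom}$ atoms. In either case $\mg(b\vartheta)\in M^*$. Thus $\{a\mid\mg(a)\in M^*\}$ splits $\Gr(\p)$ and contains $\q$, so it contains $R$.

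The atoms $a$ and $\mg(a)$ have the same cell. If $M^*$ contains a $\pr{dom}$ atom, it contains $\pr{open}$. Then some relevant instance of a head atom leaves a variable of its rule unbound, so every ground term occurs in $R$. Hence the $\pr{dom}$ atoms add no vertex and no edge.
\end{proof}

\subsection{Query Equivalence Result}

The rewriting discards irrelevant rules, which is correct as long as these eliminate no stable model of the relevant ones.

\begin{definition}[Separable queries]
A query $\q$ is \emph{separable} on $\p$ if every stable model of $\p_R$ has the form $M\cap R$ with $M\in\SM(\p)$.
\end{definition}

The next lemma is a version, for infinite ground programs, of the observation behind \cite{AF11}.

\begin{lemma}\label{lem:sep}
On a super-coherent program every query is separable.
\end{lemma}

\begin{proof}
Let $N\in\SM(\p_R)$, and choose $M\in\SM(\Gr(\p)\cup N)$. The set $R$ splits $\Gr(\p)\cup N$ with bottom $\p_R\cup N$. So $N'=M\cap R$ is a stable model of $\p_R\cup N$, and $N\subseteq N'$. Since $\p_R^{N'}\subseteq\p_R^{N}$, the set $N$ is a model of $(\p_R\cup N)^{N'}$. Minimality gives $N'=N$. The programs $\Gr(\p)$ and $\Gr(\p)\cup N$ have the same top, so $M\in\SM(\p)$ by Theorem~\ref{thm:split}.
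\end{proof}

We next show that tameness suffices. The central step is essentially Turner's theorem on signed programs \cite{Tur94}, and we include its proof.

\begin{proposition}\label{prop:tame}
Tame programs are super-coherent.
\end{proposition}

\begin{proof}
Facts require no arcs or links. It is therefore enough to show that every set $\Pi$ of ground rules conforming to a tame graph is coherent.

Suppose first that there is one block, and let $A_0,A_1$ be the sets of atoms of its two sides. A rule whose head meets both sets has an empty body by condition 1, and exactly one head atom $a\in A_0$ by condition 2. Replace each such rule $a\vee H$ by $H\der\naf a$. This preserves the models. Moreover, a subset of $M$ that satisfies the old reduct with respect to $M$ also satisfies the new one. So stable models of the new program are stable models of the old one. We may thus assume $\Pi=\Pi_0\cup\Pi_1$, where the rules of $\Pi_i$ have head and positive body in $A_i$ and negative body in $A_{1-i}$, and $\Pi_0$ is normal.

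For $Y\subseteq A_1$, let $X(Y)$ be the least model of $\Pi_0^Y$. If $Y'\subseteq Y$, then $X(Y')\supseteq X(Y)$, and so
\begin{equation}\label{eq:mono}
\Pi_1^{X(Y')}\subseteq\Pi_1^{X(Y)}.
\end{equation}
Call $Y$ \emph{good} if it is a model of $\Pi_1^{X(Y)}$. The set $A_1$ is good. Let $Y$ be the intersection of a nonempty chain of good sets, and take a rule of $\Pi_1^{X(Y)}$ with body in $Y$. By \eqref{eq:mono}, its head meets every member of the chain. Being finite, the head meets $Y$. So $Y$ is good, and Zorn's lemma provides a minimal good set, which we again call $Y$. By \eqref{eq:mono}, every model $Y'\subseteq Y$ of $\Pi_1^{X(Y)}$ is good, and hence equals $Y$. Thus $X(Y)\cup Y$ is a minimal model of its reduct $\Pi_0^Y\cup\Pi_1^{X(Y)}$.

In general we use induction on the number of blocks. Let $C$ be a block that no arc enters from outside, and let $\Pi'$ consist of the rules with no head predicate in $C$. These rules do not mention $C$, so there is $M\in\SM(\Pi')$. From the other rules, discard those with a head atom in $M$ and those with a body literal outside $C$ that is false in $M$. From the rest, erase all head atoms and body literals outside $C$. The result $\Pi''$ has a stable model $N$ by the first part. Clearly $M\cup N$ is a model of $\Pi$. Let $L\subseteq M\cup N$ be a model of $\Pi^{M\cup N}$. Then $L\cap M$ is a model of $(\Pi')^M$, so $M\subseteq L$. The erased positive body atoms therefore lie in $L$, while the erased head atoms do not. Hence $L\cap N$ is a model of $(\Pi'')^N$, and $L=M\cup N$.
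\end{proof}

\begin{theorem}\label{thm:equiv}
If $\q$ is separable on $\p$, then $\p$ and $\MS$ give the same brave answer and the same cautious answer to $\q$.
\end{theorem}

\begin{proof}
The atoms with new predicates split $\Gr(\MS)$, and $M^*$ is the only stable model of the bottom. By Lemma~\ref{lem:magic}, evaluating the top in $M^*$ leaves the rules of $\Gr(\p)$ whose atoms all lie in $R$. These are the rules of $\p_R$. Hence
\[
\SM(\MS)=\{M^*\cup N\mid N\in\SM(\p_R)\}.
\]
By Theorem~\ref{thm:split} and separability, $\SM(\p_R)=\{M\cap R\mid M\in\SM(\p)\}$. The claim follows because $\q\in R$.
\end{proof}

\section{Decidability Result}\label{sec:dec}

We now define programs of finite width, prove them decidable, and apply this to the rewritten program.

It would suffice for the main theorem to require that $\Der(\p)$ have finite width. In order to cover finitely ground programs too, we also allow atoms known to be true to block rules. A \emph{schedule} for $\p$ is a chain $L_0\subsetneq\dots\subsetneq L_n$ of sets of predicates, each closed under positive dependencies, where $L_n$ contains all predicates. Let $B_i$ be the set of ground atoms with predicate in $L_i$.

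\begin{definition}[Envelope]\label{def:env}
Given a schedule, put $T_{-1}=\emptyset$. For $i=0,\dots,n$, with $r$ ranging over $\Gr(\p)$:
\begin{itemize}
\item $U_i$ is the least set $Z\supseteq T_{i-1}$ such that $H(r)\cap B_i\subseteq Z$ whenever $B^+(r)\subseteq Z$ and $(H(r)\cup B^-(r))\cap T_{i-1}=\emptyset$;
\item $T_i$ is the least set $Z\supseteq T_{i-1}$ such that $a\in Z$ whenever $H(r)=\{a\}\subseteq B_i$, $B^+(r)\subseteq Z$ and $B^-(r)\subseteq B_i\setminus U_i$.
\end{itemize}
The \emph{envelope} of the schedule is $U_0\cup\dots\cup U_n$. A safe program has \emph{finite width} if one of its envelopes has finite width.
\end{definition}

The set $U_i$ satisfies the condition defining $T_i$. By induction, then, $T_i\subseteq U_i\subseteq B_i\cap\Der(\p)$. The schedule with $n=0$ has envelope $\Der(\p)$.

\begin{lemma}\label{lem:env}
Every stable model $M$ of $\p$ is contained in every envelope of $\p$.
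\end{lemma}

\begin{proof}
Assuming $T_{i-1}\subseteq M$, we prove $M\cap B_i\subseteq U_i$ and $T_i\subseteq M$. The case $i=n$ gives the lemma.

Let $N=M\setminus(B_i\setminus U_i)$, and let $r\in\Gr(\p)$ satisfy $B^+(r)\subseteq N$ and $B^-(r)\cap M=\emptyset$. There is $a\in H(r)\cap M$. If $a\notin B_i$, or if $H(r)$ meets $T_{i-1}\subseteq M\cap U_i$, then $H(r)$ meets $N$. Otherwise, closure of $L_i$ gives $B^+(r)\subseteq N\cap B_i\subseteq U_i$. Also $B^-(r)\cap T_{i-1}=\emptyset$, so $a\in U_i$, and again $H(r)$ meets $N$. Thus $N$ is a model of the reduct, and $N=M$. This proves $M\cap B_i\subseteq U_i$. It follows that $M$ satisfies the condition defining $T_i$, so $T_i\subseteq M$.
\end{proof}

To use Theorem~\ref{thm:courcelle}, we treat atoms as elements of a structure. A \emph{frame} is a nonempty set $S$ of ground terms and ground atoms that contains the arguments of its members. We view it as a relational structure with one relation
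\[
F_g=\{(g(t_1,\dots,t_k),t_1,\dots,t_k)\mid g(t_1,\dots,t_k)\in S\}
\]
for each functor or predicate $g$.

\begin{lemma}\label{lem:frame}
There is an MSO sentence $\mathit{Frame}$ whose models are, up to isomorphism, exactly the frames. A set of atoms has finite width if and only if it is contained in a frame of finite treewidth.
\end{lemma}

\begin{proof}
The sentence makes four assertions.
\begin{enumerate}
\item Each element is the first entry of exactly one tuple of exactly one relation. This determines its symbol and its arguments.
\item The symbol of every argument is a functor.
\item Elements with the same symbol and the same arguments are equal.
\item Every nonempty set has a member with no argument in the set.
\end{enumerate}
Frames satisfy these. In any model, well-founded recursion, justified by 4, assigns a ground term or atom to each element. By 3 and induction the assignment is injective, so it is an isomorphism onto a frame.

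If a frame contains $A$, its graph contains $\Gamma(A)$. Conversely, take a tree decomposition of $\Gamma(A)$ with bounded bags. For each $a\in A$, attach a leaf consisting of $a$ and its cell to a bag containing that cell. This decomposes the frame formed by $A$ and its terms. If $A=\emptyset$, use a single constant as the frame.
\end{proof}

The main point is that a frame can express, in MSO, that it is large enough.

\begin{lemma}\label{lem:mso}
From a safe program $\p$ and a schedule $\sigma$ one can compute MSO formulas $\mathit{Stable}(M)$ and $\mathit{Env}_\sigma$ such that, in every frame $S$:
\begin{enumerate}
\item $\mathit{Stable}(M)$ holds for $M\subseteq S$ if and only if $M\in\SM(\p)$;
\item $\mathit{Env}_\sigma$ holds if and only if $S$ contains the envelope of $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an atom $a$ and a set variable $Z$, let $[a\in Z]$ be the formula obtained by naming $a$ and its subterms with existential quantifiers. For instance, $[p(s(X),Y)\in Z]$ is
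\[
\exists u\,\exists w\,\bigl(F_s(u,X)\wedge F_p(w,u,Y)\wedge w\in Z\bigr).
\]
Let $Z\subseteq S$, and let $\vartheta$ map variables to terms of $S$. Since $S$ is closed under arguments, $[a\in Z]$ holds under $\vartheta$ exactly when $a\vartheta\in Z$. This includes the case $a\vartheta\notin S$, in which both are false. The equation $a\vartheta=b\vartheta$ is expressible too. Indeed, matching symbols reduces it to falsity or to a conjunction of equations $X\vartheta=t\vartheta$, and these are expressed in the same way because $X\vartheta\in S$.

By safety, a ground instance $r\vartheta$ with $B^+(r\vartheta)\subseteq Z\subseteq S$ maps all variables into $S$. Quantifying over the terms of $S$ therefore reaches \emph{all} rules of $\Gr(\p)$ whose positive body lies in $Z$. So there is a formula $\mathit{Mod}(Z,M)$ that holds for $Z,M\subseteq S$ exactly when $Z$ is a model of $\Gr(\p)^M$. The formula $\mathit{Stable}(M)$ says that $M$ consists of atoms, that $\mathit{Mod}(M,M)$ holds, and that $\mathit{Mod}(Z,M)$ fails for all $Z\subsetneq M$.

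For the same reason, each closure condition of Definition~\ref{def:env} is expressed exactly, whenever $Z$ and the previously defined sets are subsets of $S$. Let $\mathit{Env}_\sigma$ say that there are sets $U_0,T_0,\dots,U_n,T_n$, each the least subset of the frame that satisfies its condition. This holds if $S$ contains the envelope. Conversely, suppose that it holds, and that the witnesses preceding a given one are the true sets. The given witness satisfies the true closure condition, so it contains the true least set. That set then lies in $S$, and so equals the witness. By induction, $S$ contains the envelope.
\end{proof}

\begin{theorem}\label{thm:programs}
There is an algorithm that, given a safe program $\p$ and a query $\q$, halts if and only if $\p$ has finite width. When it halts, it decides whether $\p$ is coherent, whether it entails $\q$ bravely, and whether it entails $\q$ cautiously.
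\end{theorem}

\begin{proof}
For $k=0,1,2,\dots$ and each of the finitely many schedules $\sigma$, use Theorem~\ref{thm:courcelle} to test whether $\mathit{Frame}\wedge\mathit{Env}_\sigma$ has a model of treewidth at most $k$. By Lemmas~\ref{lem:frame} and~\ref{lem:mso}, some test succeeds if and only if $\p$ has finite width.

Suppose that a test succeeds for $k$. By Lemma~\ref{lem:env}, a single frame of treewidth at most $k$ contains all stable models. Consequently,
\[
\mathit{Frame}\wedge\exists M\,\bigl(\mathit{Stable}(M)\wedge[\q\in M]\bigr)
\]
has a model of treewidth at most $k$ if $\q$ is entailed bravely. By Lemma~\ref{lem:mso} it has no model otherwise. Theorem~\ref{thm:courcelle} decides which is the case. Omitting $[\q\in M]$ decides coherence, and negating it decides the failure of cautious entailment.
\end{proof}

Combining this with the rewriting gives our main result.

\begin{theorem}\label{thm:main}
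There is an algorithm that, given a program $\p$ and a query $\q$, halts if and only if $\q$ has finite width on $\p$. If it halts and $\q$ is separable, it decides whether $\p$ entails $\q$ bravely and whether it does so cautiously. In particular, brave and cautious reasoning are decidable for queries of finite width over super-coherent programs, and hence over tame programs.
\end{theorem}

\begin{proof}
Run the algorithm of Theorem~\ref{thm:programs} on $\MS$. Let $E$ be any envelope of this program. Its last set $U_n$ is closed under the Horn rules, so $M^*\subseteq E$. By Lemma~\ref{lem:magic}, $E\subseteq\Der(\MS)\subseteq M^*\cup R$, and therefore $\Gamma(E)=\Gamma(R)$. So $\MS$ has finite width exactly when $\q$ has. The answers are correct by Theorem~\ref{thm:equiv}. The last sentence follows from Lemma~\ref{lem:sep} and Proposition~\ref{prop:tame}.
\end{proof}

Thus finite width, like finite recursion, is a semi-decidable property of queries. If $R$ is finite, so is $\Der(\MS)$, and an ordinary grounder and solver can replace Theorem~\ref{thm:programs}. For stratified $\p$, this special case is the theorem of \cite{AFL10}.

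\section{Expressiveness Result}\label{sec:expr}

Finitely recursive queries already express every computable set \cite{AFL10}, so a larger decidable class can gain only in the programs it admits. We show that finite width covers both finite grounding and guardedness.

\begin{proposition}
Every safe finitely ground program has a finite envelope.
\end{proposition}

\begin{proof}
Fix a component ordering $\gamma$. Let $L_0$ be the set of extensional predicates and $L_i=L_{i-1}\cup C_i$. This is a schedule. Write $H_i=\Heads(\p_i^\gamma)$. Modules after the $j$-th have no head predicate in $L_j$, so $H_i\cap B_j\subseteq H_j$ for $j\le i$. We prove by induction that $U_i\subseteq H_i$ and $\Facts(\p_i^\gamma)\subseteq T_i$. This suffices because $H_n$ is finite. For $i=0$, all four sets coincide.

Let $i>0$. We check that $Z=H_i\cap B_i$ satisfies the condition defining $U_i$. It contains $T_{i-1}\subseteq U_{i-1}$. Let $r$ have a head atom in $B_i$, with $B^+(r)\subseteq Z$ and $(H(r)\cup B^-(r))\cap T_{i-1}=\emptyset$. Unless it is a fact of $\p_0^\gamma$, the rule $r$ is an instance of a module $j\le i$. Then $B^+(r)\subseteq H_i\cap B_j\subseteq H_j$. Since $\Facts(\p_{j-1}^\gamma)\subseteq T_{i-1}$, the simplified form of $r$ belongs to $\p_j^\gamma$. In both cases $H(r)\subseteq H_i$. Hence $U_i\subseteq H_i$.

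A new fact $a$ of $\p_i^\gamma$ comes from a rule $r$ with $H(r)=\{a\}\subseteq B_i$ whose whole body is erased. So $B^+(r)\subseteq\Facts(\p^\gamma_{i-1})\subseteq T_i$ and $B^-(r)\subseteq B_{i-1}\setminus H_{i-1}$. The latter set is disjoint from $H_i\supseteq U_i$. Therefore $a\in T_i$.
\end{proof}

Call a rule \emph{guarded} if each non-ground head atom $h$, with set of variables $V$, satisfies two conditions:
\begin{enumerate}
\item[(i)] some positive body atom, or some term inside one, has all variables of $V$ as arguments;
\item[(ii)] there is a tuple $\bar u$ of variables and ground terms, with set of variables $V$, such that each argument of $h$ is a variable, a ground term, or of the form $f(\bar u)$.
\end{enumerate}
This includes the Skolemized guarded existential rules of \cite{GHKL21} and the rules of $\mathbb{FDNC}$ \cite{ES10}. The next proof is the usual tree construction for guarded rules.

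\begin{proposition}
A safe program whose rules are guarded has finite width. If $\p$ is any program such that $b\der h$ is guarded for all $r\in\p$, $h\in H(r)$ and $b\in\At(r)\setminus\{h\}$, then every query has finite width on $\p$.
\end{proposition}

\begin{proof}
Let $K$ be the finite set of ground terms occurring in the program. Enumerate $\Der(\p)$ so that each atom is derived from earlier ones. We build a tree of bags, all containing $K$, that covers the cells of the atoms and terms seen so far. The root bag is $K$, which covers ground head atoms.

Let $h\vartheta$ be the next atom, with $h$ non-ground, and put $\bar t=\bar u\vartheta$. By (i), some bag contains the entries of $\bar t$. Unless a bag has already been created for $\bar t$, attach to that bag a child consisting of $K$, the entries of $\bar t$, and all terms $f(\bar t)$. A term $f(\bar t)\notin K$ first enters the tree with the bag created for $\bar t$, so the subtree condition is preserved. By (ii), this bag covers the cells of $h\vartheta$ and of its new terms. The bags have bounded size, so $\Der(\p)$ has finite width.

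For the second statement, the rules $b\der h$ are safe by (i). Together with the fact $\q$, they form a guarded Horn program with least model $R$.
\end{proof}

The second statement gives a syntactic class, recognizable in polynomial time, of queries of finite width that need not be finitely recursive. Example~\ref{ex:run} has finite width without belonging to this class.

\section{Optimality Results}

We first show that no condition on the dependency graph can replace tameness, and then turn to the width.

\begin{theorem}\label{thm:dichotomy}
Let $D$ be a dependency graph, and consider the programs conforming to $D$. If $D$ is tame, brave and cautious reasoning are decidable for queries of finite width. Otherwise, brave reasoning is $\Sigma^1_1$-hard and cautious reasoning is $\Pi^1_1$-hard, already for queries with exactly one relevant atom.
\end{theorem}

\begin{proof}
The first statement is part of Theorem~\ref{thm:main}. Let $D$ not be tame, and call a walk along arcs \emph{odd} if it uses an odd number of negative arcs. In a block without odd closed walks, the parity of walks from a fixed node defines two sides that satisfy condition 1. So one of the following holds:
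\begin{enumerate}
\item[(A)] some node lies on an odd closed walk;
\item[(B)] some block has sides $C_0,C_1$ that satisfy condition 1 and each contain a link.
\end{enumerate}
We reduce from recurring tiling, which is $\Sigma^1_1$-complete \cite{Har86}; see \cite{GCH24} for its use with unrestricted programs. An instance consists of tiles $t_0,\dots,t_l$ and of lists of horizontally and vertically forbidden pairs. The question is whether $\mathbb N\times\mathbb N$ has a tiling without forbidden neighbours in which $t_0$ occurs infinitely often in column $0$.

\emph{Step 1: a program with two sides.} The predicates of side $0$ are defined by
\[
\begin{array}{ll}
\pr{in}_t(X,Y)\der\naf\pr{out}_t(X,Y). & \text{for each tile }t\\
\pr{le}(X,X).\qquad \pr{le}(X,s(Y))\der\naf\pr{nle}(X,Y).\\
\pr{again}(Y)\der\naf\pr{nle}(Y,Z),\ \naf\pr{out}_{t_0}(0,Z).\\
e_0\der\naf\pr{out}_t(X,Y),\ \naf\pr{out}_{t'}(s(X),Y). & (t,t')\text{ forbidden horizontally}\\
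e_0\der\naf\pr{out}_t(X,Y),\ \naf\pr{out}_{t'}(X,s(Y)). & (t,t')\text{ forbidden vertically}
\end{array}
\]
and those of side $1$ by
\[
\begin{array}{ll}
\pr{out}_t(X,Y)\der\naf\pr{in}_t(X,Y). & \pr{nle}(X,Y)\der\naf\pr{le}(X,Y).\\
e_1\der\naf\pr{in}_{t_0}(X,Y),\dots,\naf\pr{in}_{t_l}(X,Y).\quad & e_1\der\naf\pr{again}(Y).
\end{array}
\]
Ground these rules over any set of functors containing $0$ and $s$. In a supported model, exactly one of $\pr{in}_t(x,y)$ and $\pr{out}_t(x,y)$ holds. These choices are arbitrary and determine the model. In particular, induction on $y$ shows that $\pr{le}(x,y)$ holds exactly when $y=s^n(x)$ for some $n\geq 0$.

If $e_0$ and $e_1$ are false, we obtain a recurring tiling by choosing at each pair of numerals a tile $t$ with $\pr{in}_t$ true, and choosing $t_0$ whenever possible. Conversely, let $\tau$ be a recurring tiling, and let $|x|$ count the leading symbols $s$ of a term $x$. Making $\pr{in}_t(x,y)$ true exactly when $\tau(|x|,|y|)=t$ gives a supported model without $e_0$ and $e_1$.

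\emph{Step 2: excluding $e_0$ and $e_1$.} For $i=0,1$, add $\pr{ok}_i\der\naf e_i$. In case (A), add $a_i\der\naf a_i,\naf\pr{ok}_i$. In case (B), add instead
\[
\begin{array}{lll}
a_i\vee b_i.\quad & a_i\der\naf c_i,\ \naf\pr{ok}_i.\quad & b_i\der\naf d_i.\\
c_i\vee d_i. & c_i\der\naf b_i. & d_i\der\naf a_i.
\end{array}
\]
and place $a_i,b_i$ on side $i$ and $c_i,d_i,\pr{ok}_i$ on side $1-i$. If $e_i$ is true, the added rules admit no supported model; in case (B) this is Example~\ref{ex:bad}. If $e_i$ is false, they admit $\{\pr{ok}_i\}$ in case (A) and $\{\pr{ok}_i,b_i,d_i\}$ in case (B). So the resulting program $\mathcal T$ has a supported model exactly when a recurring tiling exists.

\emph{Step 3: conforming to $D$.} Map each predicate $u$ of $\mathcal T$ to a node $\pi(u)$. In case (A), use a single node on an odd closed walk. In case (B), map side $i$ into $C_i$, sending the two atoms of each disjunction to the ends of a link. Whenever a rule has head predicate $u$ and body predicate $v$, we can then fix an odd walk $\pi(u)=p_0,p_1,\dots,p_m=\pi(v)$.

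Regard the nodes of $D$ as unary predicates and the predicates of $\mathcal T$ as functors. For each fixed walk, take new unary functors $f_1,\dots,f_{m-1}$. Put $A_j(x)=p_j(f_j(x))$ for $0<j<m$, and $A_m(x)=p_m(x)$. Let $\Lambda_j(x)$ be $A_j(x)$ if the $j$-th arc is positive, and $\naf A_j(x)$ otherwise. Now replace each head atom $u(\bar t)$ by $\pi(u)(u(\bar t))$, and each literal $\naf v(\bar s)$ in its rule by $\Lambda_1(v(\bar s))$. This is unambiguous because the disjunctive rules have empty bodies. Finally, add the rules
\[
A_j(v(\bar X))\der\Lambda_{j+1}(v(\bar X))\qquad(0<j<m).
\]
The resulting program $\p$ conforms to $D$. Each ground head of an added rule has exactly one defining ground rule, and the walks are odd. In a supported model, $\Lambda_1(v(\bar s))$ is therefore true exactly when $\pi(v)(v(\bar s))$ is false. So the supported models of $\p$ correspond to those of $\mathcal T$ over the same functors.

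These models are stable, by the usual argument for tight programs \cite{Fag94}. Each walk contains a negative arc, so chains of positive dependencies between ground atoms have bounded length. Suppose that $M$ is supported and $N\subsetneq M$ is a model of the reduct. Choose $a\in M\setminus N$ that depends positively on no atom of $M\setminus N$. Then $N$ violates the reduct of the rule supporting $a$, a contradiction.

Hence $\p$ is coherent exactly when a recurring tiling exists. Take a node $p$ and new constants $\pr{yes}$ and $\pr{no}$, and add the fact $p(\pr{yes})$. Each of $p(\pr{yes})$ and $p(\pr{no})$ is its own only relevant atom. The first is entailed bravely exactly when $\p$ is coherent. The second is entailed cautiously exactly when $\p$ is incoherent.
\end{proof}

The next theorem is an analogue for ASP of Seese's theorem on monadic theories of graphs \cite{See91}. It shows that undecidability arises on any one Horn-generated term graph of infinite treewidth, without adding a vertex or an edge.

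\begin{theorem}\label{thm:widthopt}
Let $\p$ be a safe Horn program with least model $A$. Consider the safe stratified programs $\p'\supseteq\p$ with $\Gamma(\Der(\p'))=\Gamma(A)$. Brave reasoning over these programs is decidable if and only if $A$ has finite width. The same holds for cautious reasoning.
\end{theorem}

\begin{proof}
One direction is Theorem~\ref{thm:programs}. Let $A$ have infinite width. We reduce from Post's correspondence problem \cite{Pos46}. An instance consists of pairs $(w^1_m,w^2_m)$ of nonempty words over an alphabet $\Delta_2$, indexed by $m$ in a finite set $\Delta_1$ disjoint from $\Delta_2$.

Let $\Gamma^+$ have the vertices $(v,c)$, where $v$ is a vertex of $\Gamma(A)$ and $0\le c\le 5$. Two vertices are adjacent if their first entries are equal or adjacent. A \emph{witness} consists of finite simple directed paths $\rho_1,\rho_2,\sigma_1,\sigma_2$ in $\Gamma^+$ and a partial labelling of the vertices by $\{1,2\}\times(\Delta_1\cup\Delta_2)$, such that for all $i,j\in\{1,2\}$:
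\begin{enumerate}
\item[(a)] every vertex with a label in $\{i\}\times\Delta_j$ lies on both $\rho_i$ and $\sigma_j$;
\item[(b)] the labels along $\rho_i$ have first entry $i$, and their second entries spell a word $z_i$ in $\{m\,w_m^i\mid m\in\Delta_1\}^+$;
\item[(c)] the labels along $\sigma_j$ spell a word in $\{(1,x)(2,x)\mid x\in\Delta_j\}^+$;
\item[(d)] the union of $\rho_i$ and $\sigma_j$ has no directed cycle.
\end{enumerate}

\emph{A witness gives a solution.} By (a) and (d), the paths $\rho_i$ and $\sigma_j$ visit the vertices labelled in $\{i\}\times\Delta_j$ in the same order. By (c), the words $z_1$ and $z_2$ therefore have the same projection on $\Delta_1$ and the same projection on $\Delta_2$. The first projection is a solution.

\emph{A solution gives a witness.} Form $z_1$ and $z_2$ from the solution, and number their positions jointly from $1$ to $n$. Let $\rho_i$ list the positions of $z_i$. Let $\sigma_j$ list the positions carrying letters of $\Delta_j$, from left to right and alternately from $z_1$ and $z_2$. Call two consecutive entries of a list a \emph{connection}. There are fewer than $2n$ connections, and each position is an end of at most four.

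By Theorem~\ref{thm:grid}, $\Gamma(A)$ has disjoint connected sets $V_{y,x}$, for $1\le x,y\le 2n$, that form a grid minor with row index $y$ and column index $x$. Choose $v_x\in V_{1,x}$, and represent position $x$ by $(v_x,0)$, labelled accordingly. Route the $y$-th connection, from $x$ to $x'$, along a simple path from $v_x$ to $v_{x'}$ within column $x$, row $y$ and column $x'$. A vertex of $V_{y,x}$ lies on at most five routes: the $y$-th one and those with end $x$. Assign to these routes distinct copies of the vertex among $1,\dots,5$. Each route then lifts to a path from $(v_x,0)$ to $(v_{x'},0)$ whose inner vertices are unlabelled and belong to no other route. Concatenation gives four simple paths satisfying (a)--(c). The paths $\rho_i$ and $\sigma_j$ meet only in labelled vertices, which they visit in the same order, so (d) holds.

\emph{Witnesses can be guessed and checked.} We add rules whose head predicates are new. For each predicate $p$ and functor $f$ of $\p$, add
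\[
\begin{array}{ll}
\pr{node}(X_i)\der p(\bar X). & \pr{adj}(X_i,X_j)\der p(\bar X).\\
\pr{node}(X_i)\der\pr{node}(f(\bar X)).\qquad & \pr{adj}(u,v)\der\pr{node}(f(\bar X)).
\end{array}
\]
where $X_i,X_j$ range over the entries of $\bar X$, and $u,v$ over these entries and $f(\bar X)$. Add also $\pr{eq}(X,X)\der\pr{node}(X)$. This defines the vertices, reflexive adjacency and equality of $\Gamma(A)$. By putting copy numbers into predicate names, we may write rules as if over $\Gamma^+$.

Disjunctive rules with body $\pr{node}(X)$ or $\pr{adj}(X,Y)$ guess the labelling and, for each path, its arcs, its start and its end. Stratified normal rules derive an atom $\pr{bad}$ if one of the following tests fails.
\begin{itemize}
\item Each path has exactly one start and one end. No two of its arcs have the same source or the same target, no arc enters the start, and no arc leaves the end. The end and the sources of all arcs are reachable from the start. These conditions say that the guess is a finite simple path. They require only $\pr{eq}$, nullary predicates and a unary reachability predicate, which also tests (a).
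\item Conditions (b) and (c) are regular. They are tested by propagating the state of a finite automaton along the path, with one unary predicate per state.
\item For (d), use unary predicates as follows. A vertex is \emph{ready} for a path if it has no predecessor on that path or its predecessor is \emph{done}. It is done if it is ready for both $\rho_i$ and $\sigma_j$. As the paths are finite, (d) holds exactly when all vertices are done in the least fixpoint.
\end{itemize}
Finally, add $\pr{good}\der\naf\pr{bad}$. The resulting program $\p'$ is safe and stratified, and has one stable model for each guess. Every new atom of $\Der(\p')$ has as arguments either nothing, or a vertex of $\Gamma(A)$, or two equal or adjacent vertices. So the term graph is unchanged. The instance has a solution if and only if $\pr{good}$ is entailed bravely, and if and only if $\pr{bad}$ is not entailed cautiously.
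\end{proof}

\section{Related Work}

Earlier decidability results for ASP with functions follow two lines.

1. \emph{Reduction to a finite ground program.} This line includes finitary programs \cite{Bon04}, finitely ground programs \cite{CCIL08} and their decidable subclasses (see \cite{CGST15}), and finitely recursive queries over positive \cite{CCIL09} and stratified \cite{AFL10} programs. For finitely recursive programs with arbitrary negation, cautious reasoning is only semi-decidable \cite{BBC09}. Gerlach, Carral and Hecher \cite{GCH24} obtain finite groundings for further programs by discarding forbidden atoms. They also show that coherence remains undecidable for programs with finitely many stable models, all finite. Hence Theorem~\ref{thm:programs} would be false if it assumed finite width only for the stable models.

2. \emph{Syntactic conditions that force tree-like models.} This line includes $\mathbb{FDNC}$ \cite{ES10} and guarded existential rules \cite{GHKL21}. The latter work is the closest to ours in method. It translates stable model reasoning into guarded second-order logic, with a treewidth bound supplied by the syntax. The MSO definition of stable models for finite ground programs appears in \cite{GPW10}.

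Our paper is a direct continuation of \cite{AFL10}, from which we take the notion of relevance, the basis of the rewriting, and the plan of reducing queries to a decidable class of programs. Replacing finiteness by finite treewidth is a known idea for existential rules \cite{BLMS11}, for first-order theories \cite{FLOR25}, and for automata with storage \cite{MP11}. In the first two settings, an unknown width is handled by running a search for countermodels in parallel with a search for first-order proofs. The second search is unavailable for stable models, and the sentence $\mathit{Env}_\sigma$ takes its place.

Concerning negation, magic sets were proved correct for function-free super-coherent programs in \cite{AF11}. Coherence of normal programs without odd cycles is classical \cite{Dun92,Fag94}, and signed disjunctive programs are studied in \cite{Tur94,KM97}. For function-free normal programs, Papadimitriou and Yannakakis \cite{PY97} showed that absence of odd cycles is exactly the structural condition that guarantees a model. Theorem~\ref{thm:dichotomy} is a counterpart of this for decidability, with disjunction and functions. It is remarked in \cite{AFW14}, and in the preliminary version of \cite{AF11}, that all programs without odd cycles are super-coherent. With dependencies defined from head to body, as they are there, Example~\ref{ex:bad} shows that this remark does not hold for disjunctive programs.

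\section{Conclusion}

We have shown that queries of finite width are decidable over super-coherent disjunctive programs, which relaxes both hypotheses of the theorem of Alviano, Faber and Leone. The underlying class of programs contains the finitely ground and the guarded ones. Tameness is the exact boundary among conditions on the dependency graph. For programs, finite treewidth is the exact boundary among Horn-generated term graphs.

Two questions remain. Our procedure rests on MSO satisfiability and is not practical when the relevant set is infinite, so a direct automata construction would be of interest. Also, relevance ignores the bindings that one body atom provides for another. Combining finite width with general sideways information passing should admit more rules with local variables.

\begin{thebibliography}{99}\small

\bibitem{AF11} M. Alviano and W. Faber. Dynamic magic sets and super-coherent answer set programs. \emph{AI Communications} 24(2), 2011. Preliminary version: arXiv:1011.4377.

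\bibitem{AFL10} M. Alviano, W. Faber and N. Leone. Disjunctive ASP with functions: Decidable queries and effective computation. \emph{Theory and Practice of Logic Programming} 10(4--6), 2010. arXiv:1007.4028.

\bibitem{AFW14} M. Alviano, W. Faber and S. Woltran. Complexity of super-coherence problems in ASP. \emph{Theory and Practice of Logic Programming} 14(3), 2014. arXiv:1212.5895.

\bibitem{BLMS11} J.-F. Baget, M. Lecl\`ere, M.-L. Mugnier and E. Salvat. On rules with existential variables: Walking the decidability line. \emph{Artificial Intelligence} 175(9--10), 2011.

\bibitem{BBC09} S. Baselice, P. A. Bonatti and G. Criscuolo. On finitely recursive programs. \emph{Theory and Practice of Logic Programming} 9(2), 2009.

\bibitem{Bon04} P. A. Bonatti. Reasoning with infinite stable models. \emph{Artificial Intelligence} 156(1), 2004. Erratum: 172(15), 2008.

\bibitem{CGST15} M. Calautti, S. Greco, F. Spezzano and I. Trubitsyna. Checking termination of bottom-up evaluation of logic programs with function symbols. \emph{Theory and Practice of Logic Programming} 15(6), 2015.

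\bibitem{CCIL08} F. Calimeri, S. Cozza, G. Ianni and N. Leone. Computable functions in ASP: Theory and implementation. In \emph{Proc. ICLP}, 2008.

\bibitem{CCIL09} F. Calimeri, S. Cozza, G. Ianni and N. Leone. Magic sets for the bottom-up evaluation of finitely recursive programs. In \emph{Proc. LPNMR}, 2009.

\bibitem{Cou89} B. Courcelle. The monadic second-order logic of graphs II: Infinite graphs of bounded width. \emph{Mathematical Systems Theory} 21, 1989.

\bibitem{Dun92} P. M. Dung. On the relations between stable and well-founded semantics of logic programs. \emph{Theoretical Computer Science} 105(1), 1992.

\bibitem{ES10} T. Eiter and M. \v{S}imkus. FDNC: Decidable nonmonotonic disjunctive logic programs with function symbols. \emph{ACM Transactions on Computational Logic} 11(2), 2010.

\bibitem{Fag94} F. Fages. Consistency of Clark's completion and existence of stable models. \emph{Methods of Logic in Computer Science} 1, 1994.

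\bibitem{FLOR25} T. Feller, T. S. Lyon, P. Ostropolski-Nalewaja and S. Rudolph. Decidability of querying first-order theories via countermodels of finite width. \emph{Logical Methods in Computer Science} 21(2), 2025.

\bibitem{GL91} M. Gelfond and V. Lifschitz. Classical negation in logic programs and disjunctive databases. \emph{New Generation Computing} 9, 1991.

\bibitem{GCH24} L. Gerlach, D. Carral and M. Hecher. Finite groundings for ASP with functions: A journey through consistency. In \emph{Proc. IJCAI}, 2024. arXiv:2405.15794.

\bibitem{GHKL21} G. Gottlob, A. Hernich, C. Kupke and T. Lukasiewicz. Stable model semantics for guarded existential rules and description logics: Decidability and complexity. \emph{Journal of the ACM} 68(5), 2021.

\bibitem{GPW10} G. Gottlob, R. Pichler and F. Wei. Bounded treewidth as a key to tractability of knowledge representation and reasoning. \emph{Artificial Intelligence} 174(1), 2010.

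\bibitem{Har86} D. Harel. Effective transformations on infinite trees, with applications to high undecidability, dominoes, and fairness. \emph{Journal of the ACM} 33(1), 1986.

\bibitem{KM97} M. A. Khamsi and D. Misane. Disjunctive signed logic programs. \emph{Fundamenta Informaticae} 32(3--4), 1997.

\bibitem{LT94} V. Lifschitz and H. Turner. Splitting a logic program. In \emph{Proc. ICLP}, 1994.

\bibitem{MP11} P. Madhusudan and G. Parlato. The tree width of auxiliary storage. In \emph{Proc. POPL}, 2011.

\bibitem{PY97} C. H. Papadimitriou and M. Yannakakis. Tie-breaking semantics and structural totality. \emph{Journal of Computer and System Sciences} 54(1), 1997.

\bibitem{Pos46} E. L. Post. A variant of a recursively unsolvable problem. \emph{Bulletin of the American Mathematical Society} 52, 1946.

\bibitem{RS86} N. Robertson and P. D. Seymour. Graph minors V: Excluding a planar graph. \emph{Journal of Combinatorial Theory, Series B} 41(1), 1986.

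\bibitem{See91} D. Seese. The structure of the models of decidable monadic theories of graphs. \emph{Annals of Pure and Applied Logic} 53(2), 1991.

\bibitem{Tho89} C. Thomassen. Configurations in graphs of large minimum degree, connectivity, or chromatic number. \emph{Annals of the New York Academy of Sciences} 555, 1989.

\bibitem{Tur94} H. Turner. Signed logic programs. In \emph{Proc. ILPS}, 1994.

\end{thebibliography}

\end{document}
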